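# A short proof of the Saks–Seshadhri theorem on streaming distance to monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saks and Seshadhri showed that one pass and polylogarithmic space suffice to approximate the distance to monotonicity within a factor $1+\delta$, even for weighted sequences over a partial order. We give a short, self-contained proof of their theorem. We group the past into blocks, remember one random item from each block, and run the usual dynamic program on the remembered items. The space bound is deterministic, and a single induction bounds the expected output. The proof also improves the space from $O(\delta^{-1}\log\rho\,\log(n/\gamma))$ to $O(\delta^{-1}\log\rho\,\log(1/\gamma))$, where $n$ is the length, $\rho$ the total weight and $\gamma$ the failure probability.

## 1. The problem and the result

The input is a stream $(\sigma_1,w_1),\dots,(\sigma_n,w_n)$. The $\sigma_i$ belong to a set with a partial order $\prec$, given by a comparison oracle. The order may be strict or non-strict, since we use only transitivity. The weights $w_i$ are nonnegative integers. Write $w(S)=\sum_{i\in S}w_i$ and $\rho=w([n])$.

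A *chain* is a set of indices $i_1<\dots<i_k$ with $\sigma_{i_1}\prec\dots\prec\sigma_{i_k}$. We want to estimate the *minimum defect*
$$D=\min\{\,w([n]\setminus C): C\text{ is a chain}\,\}.$$
For a total order and unit weights, $D$ is the *distance to monotonicity*: $n$ minus the length of a longest increasing subsequence.

As in [SS], space is measured in cells. A cell holds an element of the order, an index, or a sum of distinct weights. Inside $O(\cdot)$, logarithms are taken to be at least $1$.

**Theorem (Saks–Seshadhri [SS]).** *For $\delta\in(0,1]$ and $\gamma\in(0,1)$, there is a randomized one-pass algorithm using $O(\delta^{-1}\log\rho\,\log(n/\gamma))$ cells whose output is always at least $D$, and is at most $(1+\delta)D$ with probability at least $1-\gamma$.*

Their headline result is the special case of distance to monotonicity, with $O(\delta^{-1}\log^2 n)$ cells and failure probability $n^{-\Omega(1)}$.

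### Previous work

For distance to monotonicity in polylogarithmic space, Gopalan, Jayram, Krauthgamer and Kumar [GJKK] obtained a factor $4+\delta$, and Ergün and Jowhari [EJ] obtained $2+\delta$. Saks and Seshadhri reached $1+\delta$ by running the dynamic program while forgetting its entries independently at random.

Naumovitz and Saks [NS] later gave a deterministic $(1+\delta)$-approximation for integer sequences, in space polylogarithmic in the length and the range. That result does not cover partial orders. They also proved a lower bound of $\Omega(\delta^{-1}\log^2 n/\log\log n)$ bits for randomized algorithms. The thesis [T] gives an exposition of both algorithms, and Saha [S] uses forgetful dynamic programs to obtain additive approximations.

The simplest proof of the theorem that I know of is the original one. For accuracy, it bounds the error by the weight of "unsafe" indices. It then builds a greedy cover by "dangerous" intervals and shows, by a union bound over pairs of times, that the cover is likely to contain all unsafe indices. For space, it uses a weighted harmonic-sum estimate, a Chernoff bound, a second union bound, and a fallback algorithm in case memory overflows.

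### What is new

**Theorem 1.** *For every $\varepsilon\in(0,1)$, there is a randomized one-pass algorithm that uses $O(\varepsilon^{-1}\log\rho)$ cells on every execution and outputs a number $A$ with*
$$A\ge D\quad\text{always},\qquad\qquad \mathbb E[A]\le \frac{D}{1-\varepsilon}.$$
*It needs no advance knowledge of $n$ or $\rho$.*

**Corollary 2.** *The Saks–Seshadhri theorem holds with only $O(\delta^{-1}\log\rho\,\log(1/\gamma))$ cells.*

*Proof.* Take $\varepsilon=1/\lceil 3/\delta\rceil$. Then $A-D$ is nonnegative, with mean at most $\varepsilon D/(1-\varepsilon)\le\delta D/2$. If $D=0$, then $A=0$ with probability $1$. Otherwise Markov's inequality gives $\Pr[A>(1+\delta)D]\le 1/2$. Run $\lceil\log_2(1/\gamma)\rceil$ independent copies in parallel and output the smallest answer. ∎

The proof of Theorem 1 uses no covering argument, concentration inequality, union bound or overflow rule, and it cites no outside result.

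The components of the algorithm are known. Running the dynamic program on a random subset of the past is the idea of [SS], and samples that thin out with age appear in [GJKK]. Our blocks are a form of the exponential histogram of Datar, Gionis, Indyk and Motwani [DGIM]. Keeping samples in blocks that merge is familiar from sliding-window sampling [GL, BOZ]. To my knowledge, the new contributions are their combination for this problem, the analysis in Section 4, and the improved bound of Corollary 2.

## 2. The algorithm

Skip all items of weight zero. By transitivity this does not change $D$, so assume $w_i\ge1$ for $i\in[n]$. Add sentinels $\sigma_0$ below everything else and $\sigma_{n+1}$ above everything else. Let
$$g(i,t)=\sum_{i<\ell<t}w_\ell$$
be the weight of the gap between $i$ and $t$.

Before step $t$, the indices $1,\dots,t-1$ are partitioned into intervals called *blocks*. One index in each block is its *representative*. Let $R_t$ consist of these representatives together with $0$.

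Start with no blocks and $r(0)=0$. For $t=1,\dots,n+1$, step $t$ is as follows.

> **Compute** $\;r(t)=\min\{\,r(i)+g(i,t): i\in R_t,\ \sigma_i\prec\sigma_t\,\}$. If $t=n+1$, output $A=r(t)$ and stop.
>
> **Append** the block $\{t\}$, with representative $t$.
>
> **Merge.** While there are adjacent blocks $B,B'$ with
> $$w(B\cup B')\le\varepsilon\cdot(\text{total weight of the blocks to the right of both}),$$
> merge the leftmost such pair. Toss a fresh coin that chooses $B$ or $B'$ with probability proportional to its weight, and keep the representative of the chosen block.

By induction, $r(t)$ is the weight of the indices in $[t-1]$ omitted by some chain from $0$ to $t$. Hence **$A\ge D$ always**, and $r(t)$ fits in a cell.

The blocks, the schedule of merges and the biases of the coins depend only on the weights. For a fixed input, the coins therefore form a fixed family of independent random variables. Two facts hold before each step $t$.

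**(F1)** *The representatives of different blocks are independent, and $j\in B$ represents $B$ with probability $w_j/w(B)$.*

Indeed, different blocks use disjoint sets of coins. The formula holds for singletons, and a merge preserves it because $\frac{w_j}{w(B)}\cdot\frac{w(B)}{w(B\cup B')}=\frac{w_j}{w(B\cup B')}$.

**(F2)** *If a block $B$ is not a singleton and $j\in B$, then $w(B)\le\varepsilon\,g(j,t)$.*

Indeed, $B$ was created by a merge, and all indices then to its right lie strictly between $j$ and $t$.

## 3. Space

Let $W_i=w_1+\dots+w_i$, so that $g(i,t)=W_{t-1}-W_i$ for $i<t$. We store the running total of the weights, the weight of each block, and $(\sigma_i,r(i),W_i)$ for each representative $i$. This takes $O(1)$ cells per block.

At the end of a step, let $T_a$ be the total weight of the $a$ rightmost blocks. No pair can be merged, so
$$T_{a+2}-T_a>\varepsilon T_a$$
whenever there are at least $a+2$ blocks. Thus $T_a$ grows by a factor of more than $1+\varepsilon$ every two blocks. Since $T_1\ge1$ and every $T_a\le\rho$, there are at most $2+2\log_{1+\varepsilon}\rho=O(\varepsilon^{-1}\log\rho)$ blocks. During a step there is at most one more.

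## 4. The expected output

Fix an optimal chain $C$, and add $0$ and $n+1$ to it. Split each gap as
$$g(i,t)=c(i,t)+d(i,t),$$
where $c$ counts the weight of indices in $C$ and $d$ counts the weight of indices outside $C$. We prove by induction on $t\in C$ that
$$(1-\varepsilon)\,\mathbb E[r(t)]\le d(0,t).\tag{1}$$
Since $d(0,n+1)=D$, the case $t=n+1$ completes the proof of Theorem 1.

For $t=0$ both sides vanish. Let $t\in C$ be positive, and let
$$J=\max(R_t\cap C)$$
be the latest index of $C$ that is still remembered. It exists because $0\in R_t\cap C$. By transitivity $\sigma_J\prec\sigma_t$, so
$$r(t)\le r(J)+g(J,t).\tag{2}$$
We bound the two terms separately.

**The jump from $J$ to $t$.** The key inequality says that an index of $C$ that is often jumped over is also often the start of the jump. For every $j\in C$ with $0<j<t$,
$$w_j\Pr[J<j]\;\le\;\varepsilon\,g(j,t)\Pr[J=j].\tag{3}$$

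To prove it, let $B$ be the block containing $j$ before step $t$. If $B=\{j\}$, then $J\ge j$ and the left side is zero. Otherwise, let $p$ be the probability that no block to the right of $B$ has its representative in $C$. Then $\Pr[J<j]\le p$, and (F1) gives $\Pr[J=j]=p\,w_j/w(B)$. Using (F2),
$$w_j\Pr[J<j]\;\le\;w_j\,p\;=\;w(B)\Pr[J=j]\;\le\;\varepsilon\,g(j,t)\Pr[J=j].$$

Now sum (3) over $j$. The left sides add up to $\mathbb E[c(J,t)]$, and the right sides add up to at most $\varepsilon\,\mathbb E[g(J,t)]$. Since $d=g-c$, we get
$$(1-\varepsilon)\,\mathbb E[g(J,t)]\le\mathbb E[d(J,t)].\tag{4}$$

**The value at $J$.** Fix $j\in C$ with $j<t$. The value $r(j)$ depends only on coins tossed before step $j$. The event $J=j$ depends only on which of $j,\dots,t-1$ belong to $R_t$. Such an index belongs to $R_t$ exactly when its block has been chosen in every merge involving it so far, and all those merges occur at step $j$ or later.

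Hence $r(j)$ is independent of the event $J=j$. The induction hypothesis now gives
$$(1-\varepsilon)\,\mathbb E[r(J)]=\sum_{j\in C,\ j<t}\Pr[J=j]\,(1-\varepsilon)\,\mathbb E[r(j)]\le\mathbb E[d(0,J)].\tag{5}$$

Combining (2), (4) and (5),
$$(1-\varepsilon)\,\mathbb E[r(t)]\le\mathbb E[\,d(0,J)+d(J,t)\,]=d(0,t),$$
where the equality holds because $J\in C$. This proves (1) and Theorem 1. ∎

## 5. Consequences

The two applications that [SS] derives from its main theorem follow by the same reductions.

**Distance to monotonicity.** With unit weights, $\rho=n$. Corollary 2 gives a one-sided $(1+\delta)$-approximation in $O(\delta^{-1}\log n\,\log(1/\gamma))$ cells. Taking $\gamma=n^{-\Theta(1)}$ recovers the $O(\delta^{-1}\log^2n)$ bound of [SS].

For constant $\gamma$, the space is $O(\delta^{-1}\log n)$ cells, a factor $\log n$ less than their bound. If the entries are integers bounded by a polynomial in $n$, this is $O(\delta^{-1}\log^2 n)$ bits, which may be compared with the $\Omega(\delta^{-1}\log^2n/\log\log n)$ lower bound of [NS]. The coins have rational biases with denominators at most $n$, so rejection sampling generates them exactly in $O(\log n)$ bits of workspace.

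**Asymmetric edit distance.** Let $x$ and $y$ be strings of length $n$. Suppose that $x$ is streamed, that $y$ is available by random access, and that no symbol occurs more than $k$ times in $y$. We want to estimate $E=n-\mathrm{LCS}(x,y)$, where LCS is the length of a longest common subsequence.

When $x_i$ arrives, feed the algorithm every pair $(i,j)$ with $x_i=y_j$, with unit weight. Put $(i,j)\prec(i',j')$ if $i<i'$ and $j<j'$. There are $N\le kn$ pairs, and chains correspond to common subsequences, so $D=N-\mathrm{LCS}(x,y)$.

Apply Corollary 2 with accuracy $\delta/k$, and add $n-N$ to its output. The result is always at least $E$. With probability at least $1-\gamma$, it is at most $E+\delta D/k\le E+\delta n$. The space is $O(k\delta^{-1}\log n\,\log(1/\gamma))$ cells, which recovers the $O(k\delta^{-1}\log^2 n)$ bound of [SS] when $\gamma=n^{-\Theta(1)}$.

The deterministic $\widetilde O(\sqrt n)$-space edit distance algorithm in [SS] is independent of their main theorem and is not treated here.
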